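\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\apmd}{ap\,md}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quasiconformality of harmonic spheres]{Quasiconformality of harmonic spheres in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification.} Primary 58E20. Secondary 30L10, 53C23.}

\begin{abstract}
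Meier, Vikman and Wenger ask whether harmonic maps from the $2$-sphere to metric spaces with a local quadratic isoperimetric inequality are infinitesimally quasiconformal. We show that the answer depends on the definition of energy. For the Korevaar--Schoen energy it is affirmative, and in fact for every complete metric target. For the Reshetnyak energy it is negative, already for maps of the round sphere to itself. More generally, we characterize the quasiconvex energies for which all harmonic spheres in complete metric spaces are infinitesimally quasiconformal, and we give the corresponding characterization for targets with Euclidean tangent planes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Harmonic spheres in metric spaces}

A harmonic map from $\Sph$ to a Riemannian manifold is weakly conformal. The reason is that its Hopf differential is holomorphic, while the sphere carries no nonzero holomorphic quadratic differential. It is this fact that turns the harmonic spheres of Sacks--Uhlenbeck \cite{SU:81} into minimal surfaces. The argument uses only variations of the domain \cite{Sch:84}, and it extends to targets with an upper curvature bound; see \cite{BFHMSZ:20}.

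Recently, Meier--Vikman--Wenger \cite{MVW:25} generalized the existence theory of Sacks--Uhlenbeck to all metric spaces $X$ with the following property:
\begin{itemize}
\item[($*$)] $X$ is compact and quasiconvex, admits a local quadratic isoperimetric inequality, and every continuous map $\Sph\to X$ of sufficiently small diameter is null-homotopic.
\end{itemize}
In this setting a map is called \emph{harmonic} if it locally minimizes energy. The derivative of a Sobolev map $u$ at a point $z$ is a seminorm $\apmd u_z$, and there are several natural ways to assign an energy to a seminorm $s$ on $\R^2$. The two standard choices are
\[
\I_{\rm avg}(s)=\frac1\pi\int_{\mathbb S^1}s(v)^2\,dv
\qquad\text{and}\qquad
\I_+(s)=\max_{v\in\mathbb S^1}s(v)^2,
\]
which give the energies of Korevaar--Schoen \cite{KS:93} and Reshetnyak \cite{Res:97}, respectively. The results of \cite{MVW:25} apply to both, and to every other quasiconvex definition of energy. We recall these notions in Section~\ref{sec:prelim}.

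Since the tangent planes of $X$ need not be Euclidean, conformality is too much to ask for. The appropriate substitute, found by Lytchak--Wenger \cite{LW:17a} in their work on Plateau's problem, is \emph{infinitesimal quasiconformality}: for some $Q\geq1$ and almost every $z$, the maximum of $\apmd u_z$ on the unit circle is at most $Q$ times its minimum. It is shown in \cite{MVW:25} that a sphere minimizing energy in its homotopy class has this property. The proof compares $u$ with its reparametrizations by homeomorphisms of the whole sphere, and so it does not apply to local minimizers. The following question is posed in \cite[Section 1.2]{MVW:25}.

\begin{ques}[Meier--Vikman--Wenger]\label{q:mvw}
Let $X$ satisfy {\rm($*$)}. Is every harmonic map $u\colon\Sph\to X$ infinitesimally quasiconformal?
\end{ques}

Our first two results answer this question for the standard energies. The answers are opposite.

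\begin{thm}\label{thm:round}
There is a map $u\colon\Sph\to\Sph$ of class $C^{1,1}$ that is harmonic for the Reshetnyak energy and is not infinitesimally quasiconformal.
\end{thm}

\begin{thm}\label{thm:ks}
Let $X$ be a complete metric space. Every map $u\colon\Sph\to X$ that is harmonic for the Korevaar--Schoen energy is infinitesimally $4$-quasiconformal.
\end{thm}

The map in Theorem~\ref{thm:round} collapses a circle to a point. It belongs to a family of harmonic maps whose energies fill an interval, which cannot happen for classical harmonic maps between round spheres. After changing the Riemannian metric on the target, one can even take $u$ to be a smooth homeomorphism; see Example~\ref{exm:homeo}. Note that Theorem~\ref{thm:ks} requires no curvature bound, isoperimetric inequality or compactness.

\subsection{General definitions of energy}\label{sec:general}

We now identify the property of the energy that decides between these two behaviors. Fix a quasiconvex definition of energy $\I$ and identify $\R^2$ with $\C$. For $|\mu|<1$, let $T_\mu(v)=v+\mu\bar v$. Given a seminorm $s$, the function
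\[
F_s(\mu)=\frac{\I(s\circ T_\mu)}{1-|\mu|^2}
\]
records how the energy of $s$ depends on the conformal structure. We show in Lemma~\ref{lemm:hopfset} that there is a nonempty compact convex set $H(s)\subset\C$ such that
\begin{equation}\label{eq:defH}
\lim_{t\downarrow0}\frac{F_s(t\mu)-F_s(0)}{t}=\max_{\psi\in H(s)}2\re(\psi\mu)
\qquad\text{for all }\mu\in\C.
\end{equation}
We call $H(s)$ the \emph{Hopf set} of $s$. If $F_s$ is differentiable at $0$, it consists of one point, the usual Hopf differential.

The seminorm $s$ is \emph{minimal} if $\I(s)\leq\I(s\circ T)$ for all $T\in{\rm SL}_2(\R)$; compare \cite{LW:17b}. This turns out to be equivalent to $0\in H(s)$. We call $s$ a \emph{corner} of $\I$ if it is minimal and $H(s)\neq\{0\}$. For example, the Euclidean norm is a corner of $\I_+$, since in this case $F_s(\mu)=(1+|\mu|)/(1-|\mu|)$. Finally, for $y>0$ we set
\[
\Lambda(y)=\inf\{\I(s): iy-1\in H(s)\text{ and } iy+1\in H(s)\},
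\]
where $\inf\emptyset=\infty$. This is the least energy for which a Hopf set can contain a segment of length $2$ whose midpoint is its closest point to the origin, at distance $y$.

\begin{thm}\label{thm:main}
Let $\I$ be a quasiconvex definition of energy. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{m:qc} Every harmonic map from $\Sph$ to a complete metric space is infinitesimally quasiconformal.
\item\label{m:min} For every such map $u$, the seminorm $\apmd u_z$ is minimal for almost every $z$.
\item\label{m:cond} $\I$ has no corner and $\int_0^1\Lambda(y)\,dy=\infty$.
\end{enumerate}
Moreover, if $\I$ has a corner, then there are a space $X$ satisfying {\rm($*$)} and a Lipschitz harmonic map $\Sph\to X$ whose derivative has rank one on an open annulus.
\end{thm}

For instance, let $\I_p(s)$ be the square of the $L^p$-norm of $s$ on the unit circle, where $1\leq p\leq\infty$. Then Question~\ref{q:mvw} has an affirmative answer for $\I_p$ if and only if $p<\infty$. It has a negative answer for $\I_{\rm avg}+\varepsilon\I_+$, however small $\varepsilon>0$ is.

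The criterion simplifies for targets with \emph{property (ET)}, meaning that the derivatives of Sobolev maps are almost everywhere induced by possibly degenerate inner products. This class was introduced in \cite[Section 11]{LW:17a}. It contains Riemannian manifolds and spaces with one-sided curvature bounds.

\begin{thm}\label{thm:et}
Let $\I$ be a quasiconvex definition of energy. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{e:all} Every harmonic map from $\Sph$ to a complete metric space with property (ET) is infinitesimally quasiconformal.
\item\label{e:mvw} The same holds for spaces with property (ET) that satisfy {\rm($*$)}.
\item\label{e:cond} No corner of $\I$ is induced by an inner product.
\end{enumerate}
\end{thm}

These results decide Question~\ref{q:mvw} for every quasiconvex energy, with one possible exception. If $\I$ has no corner and $\Lambda$ is integrable, then our counterexample has a compact target, but we do not obtain an isoperimetric inequality. We do not know whether this case occurs.

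\begin{ques}
Is there a quasiconvex definition of energy without corners for which $\int_0^1\Lambda(y)\,dy<\infty$?
\end{ques}

\subsection{Outline of the proofs}

Both directions of Theorem~\ref{thm:main} rest on a correspondence between harmonic maps and holomorphic selections of the Hopf sets. Variations of the domain and the Hahn--Banach theorem show that, near each point, a harmonic map admits a holomorphic quadratic differential with values in $H(\apmd u_z)$. When the energy is not differentiable, these local differentials are not unique and need not fit together. Condition~\ref{m:cond} of Theorem~\ref{thm:main} prevents two of them from pointing in opposite directions. They can then be joined by a partition of unity without creating new zeros, and the index argument of Hopf \cite{Hop:83} applies.

For the converse, we show that each element of $H(s)$ yields a sharp lower bound for $\I(s\circ T)$ by the sum of a scalar Dirichlet integrand and a Jacobian. A holomorphic selection therefore certifies local minimality. This is in the spirit of the method of free Lagrangians of Iwaniec--Onninen \cite{IO:12}. Our examples consist of two caps joined by a neck. On the neck the differential is a positive multiple of $dz^2/z^2$, and the map degenerates there. This differential does not extend over the caps, but the failure of~\ref{m:cond} allows us to switch to one that does. To attach the neck, we collapse the boundary of each cap to a point. Quotients of this kind appear in \cite[Example 11.3]{LW:18}.

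\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and notation. Hopf sets are studied in Section~\ref{sec:hopf}. Section~\ref{sec:positive} contains the positive results, including Theorem~\ref{thm:ks}. In Section~\ref{sec:negative} we construct the examples and prove Theorems~\ref{thm:round}, \ref{thm:main} and~\ref{thm:et}.

\section{Preliminaries}\label{sec:prelim}

We write $\D$ for the open unit disk and identify the unit sphere $\Sph$ conformally with $\C\cup\{\infty\}$. Linear maps are real linear. A complex number $c$ also denotes the map $v\mapsto cv$, and $|\ell|$ denotes the Euclidean norm of a linear functional $\ell$.

\subsection{Seminorms and definitions of energy}

A seminorm $s$ on $\C$ is \emph{$Q$-quasiconformal} if $s(v)\leq Qs(w)$ for all unit vectors $v,w$. Following \cite{LW:17b}, a \emph{definition of energy} is a continuous function $\I$ from the space of seminorms on $\C$ to $[0,\infty)$ that is monotone, has compact sublevel sets, and satisfies
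\begin{equation}\label{eq:hom}
\I(s\circ c)=|c|^2\,\I(s)\qquad\text{for all }c\in\C.
\end{equation}
Let $\kappa=\I(|\re(\cdot)|)>0$ and $k=\I(|\cdot|)$. Every seminorm $s$ dominates the absolute value of a linear functional $\ell$ with $|\ell|^2=\I_+(s)$. Hence monotonicity gives
\begin{equation}\label{eq:comp}
\kappa\,\I_+\leq\I\leq k\,\I_+.
\end{equation}

As in \cite{MVW:25}, we say that $\I$ is \emph{quasiconvex} if
\[
\pi\,\I(\|L(\cdot)\|)\leq\int_{\D}\I(\|D\nu_z(\cdot)\|)\,dz
\]
whenever $L$ is a linear map from $\C$ to a finite-dimensional normed space and $\nu$ is a smooth immersion of $\overline\D$ that agrees with $L$ on $\partial\D$. From now on, $\I$ is a quasiconvex definition of energy.

For each seminorm $s$, the function $T\mapsto\I(s\circ T)$ on real $2\times2$ matrices is then quasiconvex in the sense of Morrey. To see this, replace a smooth map $f\colon\overline\D\to\C$ by the immersion $z\mapsto(f(z),z)$, use the norm $s(v)+\varepsilon|v|+\varepsilon|w|$ on $\C^2$, and let $\varepsilon\to0$. In particular this function is rank-one convex; see \cite[Chapter 5]{Dac:08}.

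\subsection{Sobolev maps and harmonic maps}

Let $X$ be a complete metric space and $\Omega$ a domain in $\Sph$. The space $W^{1,2}(\Omega,X)$ consists of the measurable, essentially separably valued maps $u$ such that all the functions $d(x,u(\cdot))$, $x\in X$, belong to $W^{1,2}(\Omega)$ and have gradients bounded by a single function in $L^2(\Omega)$. We refer to \cite{LW:17a} for the following facts.

Up to a null set, $\Omega$ is a countable union of compact sets on which $u$ is Lipschitz. At almost every $z$ there is a seminorm $\apmd u_z$, the \emph{approximate metric derivative}, such that in a conformal coordinate
\[
\operatorname*{ap\,lim}_{w\to z}\frac{d(u(w),u(z))-\apmd u_z(w-z)}{|w-z|}=0.
\]
The derivatives of two Sobolev maps agree almost everywhere on the set where the maps agree. On a Lipschitz domain $u$ has a trace, and taking traces commutes with postcomposition by Lipschitz maps.

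The map $u$ is \emph{infinitesimally $Q$-quasiconformal} if $\apmd u_z$ is $Q$-quasiconformal for almost every $z$. Its \emph{energy} is
\[
E(u)=\int_\Omega\I(\apmd u_z)\,dz,
\]
which by \eqref{eq:hom} does not depend on the holomorphic coordinate. A map $u\in W^{1,2}(\Sph,X)$ is \emph{harmonic} if every point lies in a Lipschitz domain $\Omega$ such that $u|_\Omega$ has least energy among the maps in $W^{1,2}(\Omega,X)$ with the same trace. Observe that \eqref{eq:comp} implies
\begin{equation}\label{eq:lip}
|\nabla(G\circ u)|^2\leq\I(\apmd u)\quad\text{almost everywhere}
\end{equation}
for every $\sqrt\kappa$-Lipschitz function $G\colon X\to\R$.

The space $X$ admits a \emph{quadratic isoperimetric inequality} if every Lipschitz loop of length $L$ is the trace of a Sobolev disk of parametrized Hausdorff area at most $CL^2$. The local version requires this only for sufficiently short loops.

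\section{The Hopf set of a seminorm}\label{sec:hopf}

Part~\ref{h:support} of the next lemma upgrades the infinitesimal information in \eqref{eq:defH} to a global inequality. A related implication from rank-one convexity to polyconvexity, for isotropic planar integrands, is proved in \cite{MGN:17}.

\begin{lemm}\label{lemm:hopfset}
Let $s$ be a seminorm on $\C$.
\begin{enumerate}[label=(\alph*)]
\item\label{h:exist} The function $F_s$ is $C\,\I(s)$-Lipschitz on $\{|\mu|\leq1/2\}$, where $C$ depends only on $\I$. There is a unique nonempty compact convex set $H(s)$ satisfying \eqref{eq:defH}.
\item\label{h:equiv} $H(s\circ c)=c^2H(s)$ for all $c\in\C\setminus\{0\}$.
\item\label{h:support} Let $\psi\in H(s)$ and $\ell(v)=\re(\sqrt\psi\,v)$. Then every linear map $T\colon\C\to\C$ satisfies
\begin{equation}\label{eq:support}
\I(s\circ T)\geq|\ell\circ T|^2+(\I(s)-|\psi|)\det T,
\end{equation}
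with equality if $T$ is the identity.
\end{enumerate}
\end{lemm}

\begin{proof}
Regard the rows of a matrix $T$ as complex numbers $\xi$ and $\eta$, so that $\det T=\im(\bar\xi\eta)$. Let $g(\zeta)$ be the value of $\I(s\circ T)$ for the matrix with rows $1$ and $\zeta$. By rank-one convexity, $g$ is convex on $\C$. Precomposing $T$ with a complex number multiplies both rows by its conjugate. Thus \eqref{eq:hom} gives
\begin{equation}\label{eq:rows}
\I(s\circ T)=|\xi|^2g(\eta/\xi),\qquad\det T=|\xi|^2\im(\eta/\xi)
\end{equation}
whenever $\xi\neq0$. The rows of $T_\mu$ are $1+\mu$ and $i(1-\mu)$, and therefore
\[
F_s(\mu)=\frac{g(\zeta)}{\im\zeta},\qquad\text{where }\zeta=i\,\frac{1-\mu}{1+\mu}.
\]
By \eqref{eq:comp} we have $0\leq g(\zeta)\leq(k/\kappa)\I(s)(1+|\zeta|^2)$. Together with convexity, this yields the Lipschitz bound. It also follows from the convexity of $g$ that the limit in \eqref{eq:defH} exists and is a sublinear function of $\mu$. Such a function is the support function of a unique nonempty compact convex set. This proves~\ref{h:exist}.

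Since $c\circ T_\mu=T_{\mu c/\bar c}\circ c$, we have $F_{s\circ c}(\mu)=|c|^2F_s(\mu c/\bar c)$. This gives~\ref{h:equiv}.

For~\ref{h:support}, we may replace $s$ by $s\circ c$ and $T$ by $c^{-1}\circ T\circ c$, with $|c|=1$, and so assume that $\psi\geq0$. The function
\[
h(\zeta)=g(\zeta)-\psi-(\I(s)-\psi)\im\zeta
\]
is convex and vanishes at $i$. Since $1/\im\zeta=1+2\re\mu+O(|\mu|^2)$, we have
\[
\frac{h(\zeta)}{\im\zeta}=F_s(\mu)-F_s(0)-2\psi\re\mu+O(|\mu|^2).
\]
By \eqref{eq:defH}, all one-sided directional derivatives of $h$ at $i$ are nonnegative. Hence $h\geq0$ on all of $\C$. In view of \eqref{eq:rows} and $|\ell\circ T|^2=\psi|\xi|^2$, this is \eqref{eq:support} for $\xi\neq0$. The remaining case follows by continuity.
\end{proof}

\begin{lemm}\label{lemm:conseq}
Let $s$ be a seminorm on $\C$.
\begin{enumerate}[label=(\alph*)]
\item\label{c:lip} If $\psi\in H(s)$, then $|\re(\sqrt\psi\,v)|\leq\sqrt\kappa\,s(v)$ for all $v$. In particular, $|\psi|\leq\I(s)$.
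\item\label{c:min} $s$ is minimal if and only if $0\in H(s)$. In this case $s$ is $(2k/\kappa)$-quasiconformal.
\item\label{c:qc} If $|\psi|\leq\I(s)/2$ for some $\psi\in H(s)$, then $s$ is $(4k/\kappa)$-quasiconformal.
\end{enumerate}
\end{lemm}

\begin{proof}
For~\ref{c:lip}, apply \eqref{eq:support} to $T(w)=\re(w)v$, and then use \eqref{eq:comp}. If $s$ is minimal, then $F_s$ has a minimum at $0$ and so $0\in H(s)$. The converse follows from \eqref{eq:support}.

Let $M$ and $m$ be the maximum and the minimum of $s$ on the unit circle. Choose an orthonormal basis $e_1,e_2$ with $s(e_2)=m$. The diagonal map $T$ with entries $\lambda,\lambda^{-1}$ satisfies $\I_+(s\circ T)\leq\lambda^2M^2+\lambda^{-2}m^2$. Taking the infimum over $\lambda$ and using \eqref{eq:comp} and \eqref{eq:support}, we obtain
\[
\I(s)-|\psi|\leq2kMm\qquad\text{for all }\psi\in H(s).
\]
Since $\I(s)\geq\kappa M^2$, both quasiconformality bounds follow.
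\end{proof}

\begin{lemm}\label{lemm:euclid}
Let $s$ be induced by a possibly degenerate inner product. Then $H(s)$ contains the origin or lies on a line through the origin.
\end{lemm}

\begin{proof}
After a rotation, $s=|L(\cdot)|$ for a diagonal matrix $L$ with entries $\sigma_1\geq\sigma_2\geq0$. If $\sigma_1=\sigma_2$, then the convex set $H(s)$ is rotationally symmetric by Lemma~\ref{lemm:hopfset}\ref{h:equiv}, so it contains $0$. If $\sigma_2=0$, then $F_s(\mu)=\I(s)|1+\mu|^2/(1-|\mu|^2)$, and $H(s)$ is a point.

Otherwise, let $K(\mu)$ be the ratio of the singular values of $LT_\mu$. By \eqref{eq:hom}, $F_s$ is a function of $K$. Near $0$ the function $K$ is smooth and has nonzero differential. Thus the Lipschitz function $F_s$ is constant along a regular curve through $0$. If $\tau\neq0$ is tangent to this curve, then the limit in \eqref{eq:defH} vanishes for $\mu=\pm\tau$. Hence $\re(\psi\tau)=0$ for all $\psi\in H(s)$.
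\end{proof}

\section{Quasiconformality of harmonic spheres}\label{sec:positive}

Throughout this section, $X$ is a complete metric space and $u\colon\Sph\to X$ is harmonic. We abbreviate $s_z=\apmd u_z$.

\subsection{Local Hopf differentials}

A \emph{Hopf differential} of $u$ on an open set is a holomorphic quadratic differential $\psi\,dz^2$ such that $\psi(z)\in H(s_z)$ almost everywhere. By Lemma~\ref{lemm:hopfset}\ref{h:equiv}, this condition does not depend on the coordinate. Convex combinations of Hopf differentials are again Hopf differentials.

\begin{lemm}\label{lemm:local}
Every point of $\Sph$ has a neighborhood on which $u$ has a Hopf differential.
\end{lemm}

\begin{proof}
Let $B$ be a coordinate disk contained in a domain on which $u$ minimizes energy, and let $\xi\in C_c^\infty(B,\C)$. For small $t>0$, the map $\eta_t(z)=z+t\xi(z)$ is a diffeomorphism of $B$. Set $a=1+t\partial\xi$ and $\mu_t=-t\bar\partial\xi/a$. Then $\det D\eta_t=|a|^2(1-|\mu_t|^2)$ and $(D\eta_t)^{-1}=(T_{\mu_t}\circ\bar a)/\det D\eta_t$. Changing variables gives
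\[
E(u\circ\eta_t^{-1})=\int_B\I\bigl(s_z\circ(D\eta_t)^{-1}\bigr)\det D\eta_t\,dz=\int_BF_{s_z}(\mu_t(z))\,dz.
\]

Let $D_z(\mu)$ denote the limit in \eqref{eq:defH} for $s=s_z$. Then
\[
p(\mu)=\int_BD_z(\mu(z))\,dz
\]
is a bounded sublinear functional on the space of complex-valued functions $\mu$ that are integrable with respect to $\I(s_z)\,dz$. The minimality of $u$, Lemma~\ref{lemm:hopfset}\ref{h:exist} and dominated convergence imply that $p(-\bar\partial\xi)\geq0$ for every $\xi$.

By the Hahn--Banach theorem, there is a real linear functional dominated by $p$ that vanishes on all the functions $\bar\partial\xi$. It has the form $\mu\mapsto2\re\int_B\psi\mu\,dz$, where $|\psi(z)|\leq C\,\I(s_z)$. Testing with multiples of indicator functions shows that, for almost every $z$, one has $2\re(\psi(z)\mu)\leq D_z(\mu)$ for all $\mu\in\C$. This says that $\psi(z)\in H(s_z)$. Finally, $\psi$ is integrable and $\bar\partial\psi=0$ in the sense of distributions. Hence $\psi$ is holomorphic by Weyl's lemma.
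\end{proof}

\subsection{The index argument}

Let $\mathcal S$ be a set of seminorms that is invariant under $s\mapsto s\circ c$ for all $c\neq0$. Define $\Lambda_{\mathcal S}$ like $\Lambda$, with the infimum restricted to $s\in\mathcal S$. Rescaling and the convexity of Hopf sets show that
\begin{equation}\label{eq:mono}
\Lambda_{\mathcal S}(y')\leq\frac{y'}{y}\,\Lambda_{\mathcal S}(y)\qquad\text{for }0<y\leq y'.
\end{equation}
In particular $\Lambda_{\mathcal S}$ is measurable, and it is integrable on $(0,1)$ as soon as it is integrable near $0$.

\begin{prop}\label{prop:positive}
Suppose that $\mathcal S$ contains no corner, that $\int_0^1\Lambda_{\mathcal S}(y)\,dy=\infty$, and that $s_z\in\mathcal S$ for almost every $z$. Then $s_z$ is minimal for almost every $z$.
\end{prop}

\begin{proof}
Cover $\Sph$ by finitely many open disks $B_j$ carrying Hopf differentials $\psi_j$. Since $\mathcal S$ contains no corner, for almost every $z\in B_j$ the seminorm $s_z$ is minimal if and only if $\psi_j(z)=0$. By the identity theorem and the connectedness of $\Sph$, either almost every $s_z$ is minimal or almost none is. Assume the latter. Then no Hopf differential of $u$ vanishes on a nonempty open set.

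We claim that, for any two Hopf differentials $\varphi$ and $\psi$ on a coordinate disk, the meromorphic function $\varphi/\psi$ omits the set $(-\infty,0]\cup\{\infty\}$.

The quotient cannot be a constant in this set, because otherwise a convex combination of $\varphi$ and $\psi$ would vanish identically. If it is nonconstant and takes a value in this set, then by the open mapping theorem it takes a whole interval of negative values. We can therefore find a point $z_0$ at which $\varphi$ and $\psi$ are nonzero, $\varphi/\psi$ is negative, and $(\varphi/\psi)'\neq0$. For $z$ near $z_0$, the line through $\varphi(z)$ and $\psi(z)$ has distance $|\delta(z)|$ from the origin, where
\[
\delta=\frac{|\psi|^2}{|\varphi-\psi|}\im\frac\varphi\psi.
\]
This is a smooth function with $\delta(z_0)=0$ and $\nabla\delta(z_0)\neq0$.

The origin is an interior point of the segment $[\varphi(z_0),\psi(z_0)]$. Hence there is $\rho>0$ such that, for all $z$ near $z_0$, the segment $[\varphi(z),\psi(z)]$ contains a rotated copy of $[-\rho,\rho]+i|\delta(z)|$. By Lemma~\ref{lemm:hopfset}\ref{h:equiv}, it follows that
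\[
\I(s_z)\geq\rho\,\Lambda_{\mathcal S}(|\delta(z)|/\rho)
\]
almost everywhere near $z_0$. Since $u$ has finite energy, $\Lambda_{\mathcal S}$ is integrable near $0$. This contradiction proves the claim.

Let $(\chi_i)$ be a partition of unity with $\chi_i$ compactly supported in $B_i$. Consider the continuous quadratic differential $q=\sum_i\chi_i\psi_i$. On $B_j$ we have
\[
q=f_j\psi_j,\qquad f_j=\sum_i\chi_i\frac{\psi_i}{\psi_j}.
\]
By the claim, the quotients $\psi_i/\psi_j$ have no poles, so $f_j$ is continuous. For fixed $w\in B_j$, the combination $\sum_i\chi_i(w)\psi_i$ with constant coefficients is a Hopf differential near $w$. Applying the claim to this differential and $\psi_j$ gives $f_j(w)\neq0$.

Thus the zeros of $q$ in $B_j$ are those of $\psi_j$, and they have the same indices. In particular, all zeros of $q$ are isolated and have positive index. But the sum of the indices is the degree of the bundle of quadratic differentials on $\Sph$, which is $-4$. This contradiction completes the proof.
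\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ks}]
For $1\leq p<\infty$ and $\det T>0$, the substitution $w=Tv/|Tv|$ gives
\[
\int_{\mathbb S^1}s(Tv)^p\,dv=\frac1{\det T}\int_{\mathbb S^1}s(w)^p\,|T^{-1}w|^{-p-2}\,dw.
\]
So for the energies $\I_p$, and in particular for $\I_{\rm avg}$, each $F_s$ is smooth and each Hopf set is a point. Consequently there is no corner and $\Lambda\equiv\infty$. By Proposition~\ref{prop:positive}, almost every $s_z$ is minimal. Since $k/\kappa=2$ for $\I_{\rm avg}$, the theorem follows from Lemma~\ref{lemm:conseq}\ref{c:min}.
\end{proof}

\section{Harmonic spheres that are not quasiconformal}\label{sec:negative}

\subsection{A criterion for local minimality}

Let $X$ be a compact metric space and $P\colon X\to\Sph$ a Lipschitz map. Let $V\subset X$ be an open set such that $P^{-1}(P(V))=V$ and $P$ maps $V$ homeomorphically onto an open subset of $\Sph$. We write $\Jac$ for the signed Jacobian of a Sobolev map to $\Sph$.

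Let $U\subset X$ be open, $G\colon U\to\R$ a Lipschitz function and $\gamma\colon U\to\R$ a Borel function that vanishes outside $V$. We call $(G,\gamma)$ a \emph{calibration on $U$} if there is a constant $C$ such that every Sobolev map $v$ from a planar domain to $X$ satisfies
\begin{equation}\label{eq:cal}
\I(\apmd v)\geq|\nabla(G\circ v)|^2+\gamma(v)\Jac(P\circ v)
\end{equation}
and $|\gamma(v)\Jac(P\circ v)|\leq C\,\I(\apmd v)$ almost everywhere on $v^{-1}(U)$. Here we extend $G$ to a Lipschitz function on $X$. The choice of extension does not affect \eqref{eq:cal}.

\begin{lemm}\label{lemm:cal}
Let $u\in W^{1,2}(\Sph,X)$ be continuous, and let $(G,\gamma)$ be a calibration on a neighborhood $U$ of $u(z_0)$. Suppose that, near $z_0$, the function $G\circ u$ is harmonic and $u$ gives equality in \eqref{eq:cal} almost everywhere. Then $u$ minimizes energy on every sufficiently small disk centered at $z_0$.
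\end{lemm}

\begin{proof}
We first reduce to the case $U=X$. If $U\neq X$, set $G_0=G-G(u(z_0))+\eta$ and
\[
G'=\min\bigl\{\max\{G_0,0\},\ \sqrt\kappa\,\dist(\cdot,X\setminus U)\bigr\}.
\]
For small $\eta>0$, the set $U'=\{x\in U:G'(x)=G_0(x)\}$ is a neighborhood of $u(z_0)$. Let $\gamma'=\gamma$ on $U'$ and $\gamma'=0$ elsewhere. Outside $U'$, the function $G'$ agrees at each point with one of two $\sqrt\kappa$-Lipschitz functions. By \eqref{eq:lip}, the pair $(G',\gamma')$ is therefore a calibration on $X$. It satisfies the same hypotheses near $z_0$.

Now assume that $U=X$. Let $B$ be a small disk centered at $z_0$, and let $v\in W^{1,2}(B,X)$ have the trace of $u|_B$ and satisfy $E(v)\leq E(u|_B)$. Dirichlet's principle gives
\begin{equation}\label{eq:dirichlet}
\int_B|\nabla(G\circ v)|^2\geq\int_B|\nabla(G\circ u)|^2.
\end{equation}
By the area formula, applied on the compact sets where $P\circ v$ is Lipschitz, there is an integrable function $n_v\colon\Sph\to\mathbb Z$ such that
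\[
\int_Bh(P\circ v)\Jac(P\circ v)=\int_{\Sph}h\,n_v
\]
for every Borel function $h$ for which the left-hand integrand is integrable. Define $n_u$ in the same way from $u|_B$.

If $h$ is smooth with mean zero, then $h$ times the area form is exact. By Stokes' theorem, the left-hand side then depends only on the trace of $P\circ v$. It follows that $n_v-n_u$ is almost everywhere equal to a single integer. On the other hand,
\[
\int_{\Sph}(|n_v|+|n_u|)\leq2\kappa^{-1}\operatorname{Lip}(P)^2E(u|_B)<4\pi
\]
if $B$ is small enough. Hence $n_v=n_u$. Our assumptions on $V$ allow us to write $\gamma=h\circ P$ for a Borel function $h$, and so
\[
\int_B\gamma(v)\Jac(P\circ v)=\int_B\gamma(u)\Jac(P\circ u).
\]
Adding this to \eqref{eq:dirichlet} and using \eqref{eq:cal}, we conclude that $E(v)\geq E(u|_B)$.
\end{proof}

\subsection{The round sphere}

In this subsection $\I=\I_+$. On the domain we use the conformal coordinates $(t,\theta)$ given by $z=e^{t+i\theta}$.

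\begin{proof}[Proof of Theorem~\ref{thm:round}]
Fix $r_0\in(0,\pi/2)$ and let $b=\sin r_0$. Define $f(r)=b$ for $|r|\leq r_0$ and $f(r)=|\sin r|$ for $r_0\leq|r|<\pi$. The solution of $r'=f(r)$ with $r(0)=0$ is an odd homeomorphism $\R\to(-\pi,\pi)$ of class $C^{1,1}$. Choose $o\in\Sph$, identify $T_o\Sph$ with $\C$, and set
\[
u(t,\theta)=\exp_o\bigl(r(t)e^{i\theta}\bigr).
\]
The singular values of $Du$ are $f(r)$ and $|\sin r|$. Thus $u$ is conformal where $r>r_0$ and anticonformal where $r<-r_0$, and it extends to a $C^{1,1}$ map of $\Sph$. For small $t\neq0$ the ratio of the singular values is $b/|\sin(bt)|$. Hence $u$ is not infinitesimally quasiconformal.

To show that $u$ is harmonic, we apply Lemma~\ref{lemm:cal} with $V=X=\Sph$ and $P$ the identity. At points where $r>r_0$, including $z=\infty$, we use the calibration $(0,1)$.

Next, let $\rho$ be the distance from $o$ and let $U=\{0<\rho<\pi/2\}$. On $U$ define
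\[
G=\int_0^\rho\frac{b}{f(r)}\,dr,\qquad\gamma=1-|\nabla G|^2\in[0,1].
\]
If $\sigma_1\geq\sigma_2$ are the singular values of the derivative of a Sobolev map $v$, then on $v^{-1}(U)$
\[
\sigma_1^2\geq|\nabla G|^2\sigma_1^2+\gamma\,\sigma_1\sigma_2\geq|\nabla(G\circ v)|^2+\gamma\Jac v.
\]
So $(G,\gamma)$ is a calibration on $U$. Where $0<r<\pi/2$, we have $G\circ u=bt$. Moreover, $u$ gives equality there: if $r\leq r_0$, then $\sigma_1=b$ and $\gamma=0$, while if $r>r_0$, then $u$ is conformal. This proves local minimality at all points with $t>0$. The points with $t<0$ follow, because $u(-t,\theta)=u(t,\theta+\pi)$ and the Reshetnyak energy is also invariant under reflections.

It remains to treat the circle $t=0$. Let $R=(-\varepsilon,\varepsilon)\times(\theta_0,\theta_1)$ be a small rectangle with $b\varepsilon<r_0$, and let $v$ have the trace of $u$ on $\partial R$. For almost every $\theta$, the path $v(\cdot,\theta)$ is absolutely continuous and joins two points at distance $2b\varepsilon$. By the Cauchy--Schwarz inequality,
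\[
E(v)\geq\int_R|\partial_tv|^2\geq b^2\cdot2\varepsilon(\theta_1-\theta_0)=E(u|_R).\qedhere
\]
\end{proof}

The energy of this map is $4\pi(1+\cos r_0+r_0\sin r_0)$. As $r_0$ varies, it takes every value between $8\pi$ and $4\pi+2\pi^2$.

\begin{exm}\label{exm:homeo}
Let $X$ be the sphere with a smooth metric $\lambda(t)^2(dt^2+d\theta^2)$, where $\lambda=1$ on $[-2,2]$. Choose a smooth odd function $h$ such that $h'(0)=0$, $0<h'\leq1$ elsewhere, and $h'(t)=1$ for $|t|\geq1$. Then $u(t,\theta)=(h(t),\theta)$ is a smooth homeomorphism $\Sph\to X$ that is not infinitesimally quasiconformal. It is harmonic for the Reshetnyak energy by Lemma~\ref{lemm:cal}. Indeed, where $|t|<2$ we take $G$ to be a local branch of $\theta$ and $\gamma=0$. Where $|t|>1$ the map is conformal, and we take $G=0$ and $\gamma$ the area density of $X$ with respect to the round metric.
\end{exm}

\subsection{Collapsed disks}\label{sec:collapse}

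We return to a general quasiconvex energy $\I$. The next definition isolates what we need from a cap.

\begin{defi}\label{def:admissible}
Let $S\subset\D$ be a relatively closed null set. A continuous field of norms $(N_z)_{z\in\D\setminus S}$ is \emph{admissible} if the following hold:
\begin{enumerate}[label=(\alph*)]
\item\label{a:size} The norms $N_z$ are $Q$-quasiconformal for a fixed $Q$. There are $c_0>0$ and $\lambda\in L^2(-1,1)$ such that
\[
c_0|v|\leq N_z(v)\leq\bigl(\lambda(\re z)+\lambda(\im z)\bigr)|v|.
\]
\item\label{a:hopf} There are constants $A>0$ and $B\geq0$ such that $B\in H(N_z)$ for all $z$, and $A/z^2\in H(N_z)$ whenever $|z|>1/2$.
\end{enumerate}
\end{defi}

Fix an admissible field. Let $\mathcal F$ be the set of Lipschitz functions $f\colon\overline\D\to\R$ that vanish on $\partial\D$ and satisfy $|df_z(\cdot)|\leq N_z$ almost everywhere. Define
\[
d(z,w)=\sup_{f\in\mathcal F}|f(z)-f(w)|.
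\]
Extend the functions in $\mathcal F$ by zero. Any two points are joined by two segments of slopes $1$ and $-1$. Integrating along generic such segments and applying the Cauchy--Schwarz inequality gives $d(z,w)\leq C|z-w|^{1/2}$. On the other hand, $d\geq c_0d_0$, where
\[
d_0(z,w)=\min\{|z-w|,\,2-|z|-|w|\}.
\]
Thus $d$ is a metric on the topological sphere $Z=\overline\D/\partial\D$. We regard $\D$ as an open subset of $Z$. The projection $\D\to Z$ belongs to $W^{1,2}$, since the gradients of the functions in $\mathcal F$ have a common bound in $L^2$. For $z\in\D\setminus S$, continuity of the field gives
\begin{equation}\label{eq:tangent}
d(w,w')=(1+o(1))N_z(w-w')\qquad\text{as }w,w'\to z.
\end{equation}
Here the lower bound comes from the functions $(1-\varepsilon)\max\{\rho-N_z(\cdot-w),0\}$ with $\rho$ small.

Let $b=\sqrt{A/\kappa}$ and $J=[0,b]$. We form a compact metric space $X$ by attaching a copy of $Z$, at its collapsed point, to each endpoint of $J$. Denote these copies by $Z$ and $Z'$. Define a continuous map $u\in W^{1,2}(\Sph,X)$ by
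\[
u(z)=\begin{cases}
[z]\in Z&\text{if }|z|\leq1,\\
b\log|z|\in J&\text{if }1\leq|z|\leq e,\\
[e/z]\in Z'&\text{if }|z|\geq e.
\end{cases}
\]
Its derivative has rank one on the annulus $\{1<|z|<e\}$. Hence $u$ is not infinitesimally quasiconformal.

\begin{prop}\label{prop:harmonic}
For every admissible field, the map $u\colon\Sph\to X$ is harmonic.
\end{prop}

\begin{proof}
The holomorphic involution $z\mapsto e/z$ corresponds under $u$ to an isometry of $X$. So it suffices to verify the hypotheses of Lemma~\ref{lemm:cal} at each point $z_0$ with $|z_0|<e$. Let $V=\D\subset Z$. Define $P(z)=\exp_o(\pi z)$ on $V$, and let $P$ send the rest of $X$ to the antipode of $o$. This map is Lipschitz because $d\geq c_0d_0$.

We choose a neighborhood $U$ of $u(z_0)$, a holomorphic function $\psi$ on $U\cap V$ and a function $G$ on $U$ as follows.

If $|z_0|<1$, let $U$ be a small neighborhood of $z_0$ in $V$, and set $\psi=B$ and $G(z)=\sqrt B\,\re(z-z_0)$. By Lemma~\ref{lemm:conseq}\ref{c:lip}, the function
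\[
\min\bigl\{\max\{\kappa^{-1/2}G(z)+\eta,0\},\ c_0(1-|z|)\bigr\}
\]
belongs to $\mathcal F$. Taking $\eta>0$ and $U$ small, we see that $G$ is $\sqrt\kappa$-Lipschitz on $U$.

If $1\leq|z_0|<e$, let $U$ be the union of $\{1/2<|z|<1\}\subset V$ and $[0,b)\subset J$. Set $\psi=A/z^2$ and $G(z)=\sqrt A\log|z|$ on the first part, and $G(x)=\sqrt\kappa\,x$ on the second. Again $G$ is $\sqrt\kappa$-Lipschitz, since $\sqrt{A/\kappa}\,\max\{\log|z|,-\log2\}$ belongs to $\mathcal F$ by Lemma~\ref{lemm:conseq}\ref{c:lip}. By the choice of $b$, we have $G\circ u=\sqrt A\log|z|$ on both sides of the unit circle.

In both cases $G\circ u$ is harmonic near $z_0$. On $U_0=(U\cap V)\setminus S$ we have $\psi(z)\in H(N_z)$ and $dG_z(v)=\pm\re(\sqrt{\psi(z)}\,v)$. Define
\[
\gamma(z)=\frac{\I(N_z)-|\psi(z)|}{\Jac P(z)}
\]
on $U_0$, and $\gamma=0$ on $U\setminus U_0$.

Let $v$ be a Sobolev map to $X$. At almost every point of $v^{-1}(U_0)$, it has an approximate differential $T$ as a map to $\D$, and $\apmd v=N_v\circ T$ by \eqref{eq:tangent}. At such points \eqref{eq:cal} is exactly \eqref{eq:support}. Moreover,
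\[
|\gamma(v)\Jac(P\circ v)|\leq\I(N_v)|\det T|\leq C\,\I(N_v\circ T),
\]
because the norms are uniformly quasiconformal. On the rest of $v^{-1}(U)$, inequality \eqref{eq:cal} follows from \eqref{eq:lip}. Thus $(G,\gamma)$ is a calibration on $U$.

Finally, $u$ gives equality in \eqref{eq:cal} almost everywhere near $z_0$. On $\D\setminus S$ this holds because $T$ is the identity. On the annulus $\{1<|z|<e\}$ both sides equal $A/|z|^2$.
\end{proof}

\begin{lemm}\label{lemm:qii}
If the function $\lambda$ in Definition~\ref{def:admissible} is bounded, then $u$ is Lipschitz and $X$ satisfies {\rm($*$)}.
\end{lemm}

\begin{proof}
In this case $d$ is bi-Lipschitz equivalent to $d_0$, so we may assume that $d=d_0$. Then $u$ is Lipschitz and $X$ is geodesic. Since $X$ is homeomorphic to a finite simplicial complex, spheres of small diameter are null-homotopic.

It remains to prove a quadratic isoperimetric inequality. A Lipschitz loop is joined to its arc length parametrization by a Lipschitz annulus of zero area, obtained by interpolating the length parameters linearly. Hence it suffices to consider a $1$-Lipschitz loop $c\colon[0,L]\to X$. If $c$ avoids $J$, it lies in a copy of $\D$ and can be filled by a cone. So assume that $c(0)=c(L)\in J$.

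For $\alpha<\beta$, let $\Delta_{\alpha\beta}=\{(x,y):\alpha\leq x\leq y\leq\beta\}$. Let $p\colon X\to J$ be the nearest point projection. On $\Delta_{0L}$, define $m(x,y)$ as the point of the interval $p(c([x,y]))$ closest to $c(0)$. Then $m$ is $1$-Lipschitz, equals $p\circ c$ on the diagonal and is constant on the two legs.

Let $(\alpha,\beta)$ be a component of $c^{-1}(X\setminus J)$. On $\Delta_{\alpha\beta}$ the map $m$ is constant, equal to an endpoint of $J$. The restriction of $c$ to $[\alpha,\beta]$ lifts to a $1$-Lipschitz path in $\overline\D$ with endpoints on $\partial\D$. Map the diagonal of $\Delta_{\alpha\beta}$ by this lift. Map the two legs at constant speed onto the shorter arc of $\partial\D$ between its endpoints. This boundary map has a $C$-Lipschitz extension $\Delta_{\alpha\beta}\to\overline\D$, where $C$ is an absolute constant. Its projection to $X$ agrees with $m$ on the legs.

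Replace $m$ by these projections on all the triangles $\Delta_{\alpha\beta}$. A segment in $\Delta_{0L}$ can leave such a triangle only through a leg. Therefore the resulting map is $\max\{C,1\}$-Lipschitz. Its boundary is $c$ followed by a constant path, and its area is at most a constant times $L^2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:et}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{m:cond} $\Longrightarrow$ \ref{m:min}: Apply Proposition~\ref{prop:positive} to the set of all seminorms.

\ref{m:min} $\Longrightarrow$ \ref{m:qc}: This is Lemma~\ref{lemm:conseq}\ref{c:min}.

\ref{m:qc} $\Longrightarrow$ \ref{m:cond}: Assuming that \ref{m:cond} fails, we construct an admissible field. By Proposition~\ref{prop:harmonic}, this shows that \ref{m:qc} fails.

Suppose first that $s$ is a corner. Then $s\neq0$, so $s$ is a norm by Lemma~\ref{lemm:conseq}\ref{c:min}. After a rotation, the convex set $H(s)$ contains an interval $[0,4A]$ with $A>0$. Let $S=\{0\}$ and $N_z=s\circ(|z|/z)$. By Lemma~\ref{lemm:hopfset}\ref{h:equiv},
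\[
H(N_z)\supset\frac{|z|^2}{z^2}\,[0,4A].
\]
Thus the field is admissible, with $B=0$ and $\lambda$ constant. Together with Lemma~\ref{lemm:qii}, this also proves the last assertion of the theorem.

Suppose next that $\int_0^1\Lambda(y)\,dy<\infty$. By \eqref{eq:mono}, we have $\sum_{n\geq1}2^{-n}\Lambda(2^{-n})<\infty$. For $n\geq1$, choose a seminorm $s_n$ such that
\[
[-1,1]+i2^{-n}\subset H(s_n)\qquad\text{and}\qquad\I(s_n)\leq\Lambda(2^{-n})+1.
\]
Lemma~\ref{lemm:conseq}\ref{c:lip} gives $\I(s_n)\geq1$. Since $i2^{-n}\in H(s_n)$, Lemma~\ref{lemm:conseq}\ref{c:qc} shows that $s_n$ is a $(4k/\kappa)$-quasiconformal norm.

For $1/2<|z|<1$, let $L_z$ be the line through $1/2$ and $z^{-2}$. Its distance from the origin is
\[
\delta(z)=\frac{|\im z^{-2}|}{|2z^{-2}-1|}\leq\frac12,
\]
which is comparable to $\min\{|\re z|,|\im z|\}$. Let $S\subset\D$ consist of the coordinate axes, the circle $|z|=1/2$ and the level sets $\{\delta=2^{-j}\}$, $j\geq1$. This is a relatively closed null set.

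For $z\notin S$ with $|z|>1/2$, let $n$ be determined by $4<2^n\delta(z)<8$. There is a complex number $c(z)$, unique up to sign, such that multiplication by $c(z)^2$ maps the line $\R+i2^{-n}$ onto $L_z$. It satisfies $4<|c(z)|^2<8$. Set $N_z=s_n\circ c(z)$. Then $H(N_z)$ contains every point of $L_z$ of modulus at most $4$. In particular it contains $1/2$ and $z^{-2}$. For $|z|<1/2$, let $N_z=s_1\circ c$, where $c^2=-i$, so that $1/2\in H(N_z)$.

This field is continuous on $\D\setminus S$ and satisfies Definition~\ref{def:admissible}\ref{a:hopf} with $A=1$ and $B=1/2$. It satisfies Definition~\ref{def:admissible}\ref{a:size} with
\[
\lambda(x)^2=C\sum_{n\geq1}\I(s_n)\,\mathbf 1_{\{|x|\leq C2^{-n}\}}
\]
for a sufficiently large constant $C$. This function is integrable, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:et}]
\ref{e:all} $\Longrightarrow$ \ref{e:mvw}: This is a special case.

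\ref{e:mvw} $\Longrightarrow$ \ref{e:cond}: Let $s$ be a corner induced by an inner product. The space $X$ constructed from $s$ in the preceding proof satisfies ($*$) and receives a harmonic sphere that is not infinitesimally quasiconformal. We check that it has property (ET). Let $v$ be a Sobolev map to $X$. On the preimage of either copy of $\D\setminus\{0\}$, the derivative of $v$ almost everywhere has the form $s\circ T$, by \eqref{eq:tangent}. The rest of $X$ consists of an interval and two points, so on its preimage the derivative almost everywhere has rank at most one. In both cases it is induced by a possibly degenerate inner product.

\ref{e:cond} $\Longrightarrow$ \ref{e:all}: Let $\mathcal S$ be the set of seminorms induced by possibly degenerate inner products. By assumption, $\mathcal S$ contains no corner. Lemma~\ref{lemm:euclid} then shows that $H(s)$ lies on a line through the origin for every $s\in\mathcal S$. For $y>0$, no such line contains both $iy-1$ and $iy+1$. Hence $\Lambda_{\mathcal S}\equiv\infty$, and the claim follows from Proposition~\ref{prop:positive} and Lemma~\ref{lemm:conseq}\ref{c:min}.
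\end{proof}

\end{document}
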